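\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{rems}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sinc}{sinc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vz}{\mathbf{0}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
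\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ipd}[2]{\langle{#1},{#2}\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\aba}[1]{\abs{#1}_{\alpha}}

\title{Complete Eigenvalue Asymptotics and Sharp Remainders for the
Quasi-Periodically Perturbed Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be the one-dimensional harmonic oscillator and $V$ a
quasi-periodic pseudo-differential operator of order zero. If the
frequencies of $V$ lie in a lattice and its Fourier coefficients have a
finite moment of order $p\ge0$, we expand $\lambda_n(H+V)$ in powers of
$n^{-1/4}$, with coefficients quasi-periodic in $\sqrt n$ and remainder
$o(n^{-(p+2)/6})$. This remainder is optimal for every $p$. Smooth
periodic perturbations therefore have a complete expansion, whose second
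correction is of order $n^{-3/4}$, as conjectured by Elton. For an
arbitrary discrete set of frequencies the result holds when $p\le4$, but
the expansion can break down beyond the order $n^{-1}$ even for analytic
$V$. These results come from a quantisation rule which holds to all
orders with no condition on the frequencies.
\end{abstract}

\section{Introduction}

Fix $\alpha>0$ and consider the harmonic oscillator
\[
H\,=\,-\frac{d^2}{dx^2}+\alpha^2x^2
\]
in $L^2(\R)$, whose eigenvalues are $\alpha(2n+1)$, $n=0,1,2,\dots$. To
each $\va=(a_x,a_\xi)\in\R^2$ we attach the unitary operator
\[
U_\va\phi(x)\,=\,e^{ia_xa_\xi/2}e^{ia_xx}\phi(x+a_\xi),
\]
which has Weyl symbol $e^{i(a_xx+a_\xi\xi)}$. We are interested in the
eigenvalues $\lambda_0(H+V)\le\lambda_1(H+V)\le\dots$ for perturbations
\begin{equation}\label{V:eq}
V\,=\,V_\vz+\sum_{\va\in\Lambda'}V_\va U_\va,
\qquad V_\vz\in\R,\quad V_{-\va}=\overline{V_\va}.
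\end{equation}
Here $\Lambda'=-\Lambda'\subset\R^2\setminus\{\vz\}$ has no accumulation
point in $\R^2$. If $\Lambda'$ lies on the $a_x$-axis then $V$ is
multiplication by an almost periodic function. Regularity is measured by
the condition
\begin{equation}\label{mom:eq}
\sum_{\va\in\Lambda'}\abs\va^p\abs{V_\va}\,<\,+\infty,
\end{equation}
where $p\ge0$. Put $\aba\va=(\alpha^{-1}a_x^2+\alpha a_\xi^2)^{1/2}$ and
$\va\wedge\vb=a_xb_\xi-a_\xi b_x$. As in \cite{E} we use the term
\emph{quasi-periodic function} broadly; here it means the sum of an
absolutely convergent series $\sum_kc_ke^{it_k\lambda}$ with $t_k\in\R$.

Elton \cite{E} proved that if \eqref{mom:eq} holds with $p=3$ then
\begin{equation}\label{elton:eq}
\lambda_n(H+V)\,=\,\alpha(2n+1)+V_\vz+W_1(\sqrt n)\,n^{-1/4}
+O(n^{-1/2}\ln n),
\end{equation}
where
\begin{equation}\label{W1:eq}
W_1(\lambda)\,=\,\frac{2^{1/4}}{\sqrt\pi}\sum_{\va\in\Lambda'}
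V_\va\aba\va^{-1/2}\cos\Bigl(\sqrt2\,\aba\va\lambda-\frac\pi4\Bigr).
\end{equation}
He conjectured that \eqref{elton:eq} is the beginning of a complete
expansion with quasi-periodic coefficients and, on numerical grounds,
that the next term has order $n^{-3/4}$. We prove the second conjecture.
The first turns out to be true for lattices and false in general.

Call $\Lambda'$ \emph{separated} if, for each $j$, the non-zero sums of
$j$ elements of $\Lambda'$ are bounded away from $\vz$. Finite sets and
subsets of lattices are separated. Our main result is as follows.

\begin{thm}\label{main:thm}
Let $V$ be given by \eqref{V:eq} and satisfy \eqref{mom:eq} for some
$p\ge0$. If $p>4$ assume also that $\Lambda'$ is separated. Then there are
real quasi-periodic functions $W_l$, not depending on $p$, such that
\begin{equation}\label{main:eq}
\lambda_n(H+V)\,=\,\alpha(2n+1)+V_\vz
+\!\!\sum_{1\le l\le2(p+2)/3}\!\!W_l(\sqrt n)\,n^{-l/4}
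+o\bigl(n^{-(p+2)/6}\bigr)
\end{equation}
as $n\to\infty$. The function $W_1$ is given by \eqref{W1:eq}. Whenever
they occur, $W_2=0$, $W_4=W_1W_1'/(4\alpha)$ and
\begin{equation}\label{W3:eq}
W_3=\sum_{\va\in\Lambda'}V_\va
\Bigl(\frac1{8\aba\va^2}-\frac12+\frac{\aba\va^2}{24}\Bigr)S_\va
+\frac1{4\alpha}\sum_{\va,\vb\in\Lambda'}V_\va V_\vb
\sinc\Bigl(\frac{\va\wedge\vb}2\Bigr)S_{\va+\vb},
\end{equation}
where $\sinc t=(\sin t)/t$ and
$S_\va(\lambda)=2^{-1/4}\pi^{-1/2}\aba\va^{1/2}
\sin(\sqrt2\,\aba\va\lambda-\pi/4)$.
\end{thm}

Under the hypothesis of \cite{E} the remainder in \eqref{elton:eq} is thus
equal to $W_3(\sqrt n)n^{-3/4}+o(n^{-5/6})$. For example, if $\alpha=1$
and $V(x)=\cos x$ then $W_3=-\frac13S_{(1,0)}+\frac18S_{(2,0)}\ne0$. If
$\Lambda'$ is separated and \eqref{mom:eq} holds for every $p$, as it does
for any smooth periodic potential, we get a complete asymptotic expansion.

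Neither the remainder nor the threshold $p=4$ can be improved.

\begin{thm}\label{sharp:thm}
Let $(\omega_n)$ be any positive sequence tending to $0$.
\begin{itemize}
\item[(i)] For each $p\ge0$ there is a periodic function $V$ satisfying
\eqref{mom:eq} for which the remainder in \eqref{main:eq} is not
$O(\omega_nn^{-(p+2)/6})$.
\item[(ii)] There is a real analytic function $V$ of the form
\eqref{V:eq}, satisfying \eqref{mom:eq} for all $p$, for which the
remainder after the term $W_4(\sqrt n)n^{-1}$ is not $O(\omega_nn^{-1})$.
In particular, $\lambda_n(H+V)$ need not have a complete expansion in
powers of $n$ with quasi-periodic functions of $\sqrt n$ as coefficients.
\end{itemize}
\end{thm}

For a potential the function $W_1$ determines only the even part of $V$
(see \cite{E} and \cite{P}). The quadratic term in \eqref{W3:eq} also
detects the odd part.

\begin{cor}\label{inv:cor}
Let $V$ and $\tilde V$ be real periodic functions satisfying
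\eqref{mom:eq} with $p=5/2$, and suppose
$\lambda_n(H+V)-\lambda_n(H+\tilde V)=o(n^{-3/4})$. Then $V$ and
$\tilde V$ have the same even part, and their odd parts have the same
square. If both are real analytic then $\tilde V(x)\equiv V(x)$ or
$\tilde V(x)\equiv V(-x)$.
\end{cor}

The obstruction in Theorem \ref{sharp:thm}(ii) disappears if we keep
Bessel functions in place of their large argument expansions. To state
the result we first normalise. A dilation shows that $H+V$ is unitarily
equivalent to $2\alpha(h+v)+V_\vz$, where
\begin{equation}\label{norm:eq}
h\,=\,\frac12\Bigl(-\frac{d^2}{dx^2}+x^2\Bigr),\qquad
v\,=\,\int U_\va\,d\mu(\va),
\end{equation}
and $\mu$ has mass $V_\va/(2\alpha)$ at the point
$(\alpha^{-1/2}a_x,\alpha^{1/2}a_\xi)$. More generally we allow any
\emph{frequency measure} in \eqref{norm:eq}, by which we mean a finite
complex Borel measure on $\R^2$ with $\mu(-B)=\overline{\mu(B)}$ and
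$\mu(\{\vz\})=0$. Set
\begin{gather*}
\norm\mu_p=\int\max\{1,\abs\va\}^p\,d\abs\mu(\va),\qquad
E_n=n+\tfrac12,\qquad \delta_n(v)=\lambda_n(h+v)-E_n,\\
\cJ_k(\rho,E)\,=\,\frac{\partial^k}{\partial E^k}J_0\bigl(\rho\sqrt{2E}\bigr)
\,=\,\Bigl(-\frac\rho r\Bigr)^kJ_k(r\rho),\qquad r=\sqrt{2E}.
\end{gather*}

\begin{thm}\label{rule:thm}
Let $p\ge0$ and let $\mu$ be a frequency measure with
$\norm\mu_p<\infty$. Then $\delta_n=\delta_n(v)$ satisfies
\begin{equation}\label{rule:eq}
\delta_n\,=\sum_{0\le k\le(2p+1)/6}
\int\cJ_k(\abs\vc,E_n+\delta_n)\,d\beta_k(\vc)+o\bigl(n^{-(p+2)/6}\bigr).
\end{equation}
The measure $\beta_k$ is the explicit polynomial in $\mu$ defined by
\eqref{beta:eq} below. In particular $\beta_0=\mu$ and
\begin{equation}\label{beta1:eq}
\int\varphi\,d\beta_1=-\frac1{24}\int\abs\va^2\varphi(\va)\,d\mu(\va)
-\frac12\iint\sinc\Bigl(\frac{\va\wedge\vb}2\Bigr)\varphi(\va+\vb)
\,d\mu(\va)\,d\mu(\vb).
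\end{equation}
\end{thm}

The term $k=0$ in \eqref{rule:eq} is the average of the symbol of $v$ over
a classical orbit. Klein, Korotyaev and Pokrovski \cite{KKP} showed that
this average gives the eigenvalue shift up to $O(n^{-1/3})$ for any
bounded potential with bounded derivative and primitive. Their class is
not contained in ours. A periodic Lipschitz potential, however, satisfies
\eqref{mom:eq} for all $p<1/2$, so in this case we improve their remainder
to $O(n^{-5/12+\epsilon})$. Pushnitski and Sorrell \cite{PS} obtained a
complete expansion for $V\in C_0^\infty$, where the coefficients are
constants. An oscillating term like $W_1$ occurs in the quantum Rabi
model, with remainder $O(n^{-1/2+\epsilon})$ \cite{BZ}. For inverse
results on semiclassical perturbations of the oscillator see \cite{GUW}.

\begin{rems}
The expansion \eqref{main:eq} holds under a weaker condition than
separation, and for measures which need not be discrete; see Proposition
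\ref{power:prop}. This covers $V(x)=F(\omega_1x,\dots,\omega_dx)$ for
smooth $F$ on a torus and Diophantine $(\omega_1,\dots,\omega_d)$, where
the frequencies may be dense.
\end{rems}

Section \ref{mat:sec} contains estimates for the matrix elements of
$U_\va$. In Section \ref{res:sec} they are used to remove the frequencies
larger than $n^{1/6}$, and to show that $\delta_k$ then varies slowly with
$k$. In Section \ref{tr:sec} we deduce that a single eigenvalue can be
recovered from a smoothed trace, and compute this trace. The theorems are
proved in Sections \ref{rule:sec}--\ref{sharp:sec}. The idea of reading a
quantisation rule from a trace is that of Colin de Verdi\`ere \cite{CdV}
and of \cite{PS}, while the use of averages over the periodic flow of $h$
goes back to Weinstein \cite{W}. Lemma \ref{loc:lem} adapts an argument
from \cite{E}.

\begin{notation}
The letters $C$ and $c$ stand for positive constants which may change from
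line to line but never depend on $n$. We write $\langle m\rangle=1+\abs m$
and $\Delta z_k=z_{k+1}-z_k$. Measures $\mu,\mu',\mu''$ correspond to
operators $v,v',v''$ by \eqref{norm:eq}; note that
$\norm v\le\norm\mu_0$. Throughout
\[
q=(p+2)/3\quad\text{and}\quad K=\lfloor q-\tfrac12\rfloor,
\]
so the sum in \eqref{rule:eq} is over $k\le K$ and the remainder is
$o(n^{-q/2})$.
\end{notation}

\section{Estimates for Matrix Elements}\label{mat:sec}

Let $\phi_k$ be the real normalised Hermite functions, so
$h\phi_k=E_k\phi_k$. We have the standard identities
\begin{equation}\label{weyl:eq}
U_\va U_\vb=e^{-i\va\wedge\vb/2}U_{\va+\vb},\qquad
U_\va(t):=e^{ith}U_\va e^{-ith}=U_{O_t\va},
\end{equation}
where $O_t$ is the anti-clockwise rotation through the angle $t$. Hence
$\abs{\ipd{U_\va\phi_k}{\phi_{k'}}}$ depends on $\va$ only through
$\rho=\abs\va$. With $z=\rho^2/2$, Lemma 2.1 of \cite{E} gives
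\begin{gather}
\ell_k(\rho):=\ipd{U_\va\phi_k}{\phi_k}=e^{-z/2}L_k(z),\label{diag:eq}\\
\abs{\ipd{U_\va\phi_k}{\phi_{k+N}}}
=\Bigl(\frac{k!\,z^N}{(k+N)!}\Bigr)^{1/2}e^{-z/2}\abs{L_k^{(N)}(z)},
\label{offdiag:eq}
\end{gather}
in terms of Laguerre polynomials.

\begin{lem}\label{diff:lem}
For all $k,N\ge0$ and $\rho\ge0$ we have
$\abs{\Delta^N\ell_k(\rho)}\le(\rho/\sqrt{2k+2})^N$.
\end{lem}

\begin{proof}
By (5.1.13) and (5.2.1) in \cite{Sz},
\[
\Delta^NL_k(z)\,=\,L_{k+N}^{(-N)}(z)\,=\,(-z)^N\frac{k!}{(k+N)!}L_k^{(N)}(z).
\]
Since \eqref{offdiag:eq} is at most $1$, we get
$\abs{\Delta^N\ell_k}^2\le z^Nk!/(k+N)!\le(z/(k+1))^N$.
\end{proof}

\begin{lem}\label{herm:lem}
Let $s_k(x)=\bigl(\abs{2k+1-x^2}+(2k+1)^{1/3}\bigr)^{1/2}$. Then
$\abs{\phi_k}\le Cs_k^{-1/2}$ and $\abs{\phi_k'}\le Cs_k^{1/2}$ on $\R$,
with $C$ independent of $k$.
\end{lem}

\begin{proof}
The classical bounds for Hermite functions \cite{AW,M} state that
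$\abs{\phi_k}\le Cs_k^{-1/2}$ when $x^2\le2(2k+1)$, and
$\abs{\phi_k}\le Ce^{-cx^2}$ otherwise. This gives the first estimate. Now
fix $x$ and put $s=s_k(x)$, so $s\ge1$ and $\abs x\le2s^3$. Within a
distance $1/(10s)$ of $x$ we have $\abs{s_k^2-s^2}\le s^2/2$. On this
interval $\abs{\phi_k}\le Cs^{-1/2}$ and
$\abs{\phi_k''}\le s_k^2\abs{\phi_k}\le Cs^{3/2}$. Taylor's formula gives
the second estimate.
\end{proof}

\subsection*{Main estimate}

The next bound is uniform for arbitrarily large frequencies, which is what
allows us to reach $p=0$.

\begin{prop}\label{key:prop}
If $n$ is large, $\abs{k-n},\abs{k'-n}\le n^{3/8}$ and
$\rho=\abs\va\ge n^{-1/12}$ then
\[
\abs{\ipd{U_\va\phi_k}{\phi_{k'}}}\,\le\,C\bigl(n^{-1/3}+n^{-1/6}\rho^{-1}\bigr).
\]
\end{prop}

\begin{proof}
We may take $\va=(0,\rho)$. Put $x_0=(k-k')/\rho$ and
\[
u_+(x)=\phi_k(x+x_0+\rho/2),\qquad u_-(x)=\phi_{k'}(x+x_0-\rho/2),
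\]
so the matrix element is $\int u_+u_-$. We have $u_\pm''=-q_\pm u_\pm$
with
\[
q_+=2k+1-(x+x_0+\rho/2)^2,\qquad q_-=2k'+1-(x+x_0-\rho/2)^2.
\]
Since $q_--q_+=2\rho x$, the Wronskian $w=u_+'u_--u_+u_-'$ satisfies
$w'=2\rho xu_+u_-$. With $b=n^{1/3}/\rho$ it follows that
\[
\int u_+u_-\,dx\,=\,\int\frac{b^2u_+u_-}{x^2+b^2}\,dx
+\frac1{2\rho}\int\frac{x\,w'}{x^2+b^2}\,dx\,=:\,I_1+I_2.
\]
Set $s_\pm=(\abs{q_\pm}+n^{1/3})^{1/2}$. Then
$s_\pm^2/s_\mp^2\le1+2\abs x/b$, so Lemma \ref{herm:lem} gives
$\abs w\le C(1+\abs x/b)^{1/4}$. Integrating by parts,
\[
\abs{I_2}\,\le\,\frac1{2\rho}\int\frac{\abs w}{x^2+b^2}\,dx
\,\le\,\frac C{\rho b}\,=\,Cn^{-1/3}.
\]
Lemma \ref{herm:lem} also gives $\abs{u_+u_-}\le C(s_+s_-)^{-1/2}\le
Cn^{-1/6}$. If $\rho\ge n^{1/2}$ we get $\abs{I_1}\le Cbn^{-1/6}\le
Cn^{-1/3}$.

Suppose $\rho<n^{1/2}$. As $\abs{x_0}\le2n^{11/24}$, we have
$q_\pm\ge n/2$ for $\abs x\le n^{1/2}/4$. This interval therefore
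contributes at most $Cbn^{-1/2}$ to $I_1$. By the Cauchy--Schwarz
inequality its complement contributes at most $16b^2/n\le16bn^{-1/2}$.
Finally $bn^{-1/2}=n^{-1/6}\rho^{-1}$.
\end{proof}

Let $Q_n=(1+\abs{h-E_n})^{-1}$ and define
\[
\norm\psi_{(n)}=\norm{Q_n^{-1}\psi},\qquad
\norm\psi_{\ell^1}=\sum_k\abs{\ipd\psi{\phi_k}}\le C\norm\psi_{(n)}.
\]
The part of $\psi$ in the span of the $\phi_k$ with $\abs{k-n}>n^{3/8}$
has norm at most $n^{-3/8}\norm\psi_{(n)}$. For $\abs\va\ge n^{-1/12}$,
Proposition \ref{key:prop} thus implies
\begin{equation}\label{vec:eq}
\abs{\ipd{U_\va\psi}{\psi'}}\le
C\Bigl(n^{-1/3}+\frac{n^{-1/6}}{\abs\va}\Bigr)
\norm\psi_{\ell^1}\norm{\psi'}_{\ell^1}
+Cn^{-3/8}\norm\psi_{(n)}\norm{\psi'}_{(n)}.
\end{equation}

\section{Resolvent Estimates}\label{res:sec}

Call a family $\cM$ of frequency measures \emph{uniform} if
\[
\sup_{\mu\in\cM}\norm\mu_0<\infty\quad\text{and}\quad
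\lim_{\rho\to0}\,\sup_{\mu\in\cM}\abs\mu(\{\abs\va\le\rho\})=0.
\]
The restrictions of one frequency measure to discs centred at $\vz$ form a
uniform family, and the convex hull of a uniform family is uniform. In
this section and the next we fix a convex uniform family $\cM$. All
estimates hold uniformly for $\mu\in\cM$ and all sufficiently large $n$.

Splitting the integral defining $v$ at $\abs\va=n^{-1/12}$ and using
\eqref{vec:eq} we find that
\begin{equation}\label{QvQ:eq}
\norm{Q_nvQ_n}\to0\quad\text{as $n\to\infty$.}
\end{equation}

\begin{lem}\label{loc:lem}
Let $G>1$ and $0<\epsilon\le1/2$. For large $n$ and complex $g$ with
$\abs g<G$, the operator $h+gv$ has exactly one eigenvalue in the disc
$\abs{\lambda-E_n}\le\epsilon$. It is simple and holomorphic in $g$, and
equals $\lambda_n(h+gv)$ for real $g$. In particular $\delta_n(v)\to0$.
\end{lem}

\begin{proof}
Let $R=(h-\lambda)^{-1}$ with $\abs{\lambda-E_n}=\epsilon$. Then
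$\norm{Q_n^{-1}R}\le C/\epsilon$, so \eqref{QvQ:eq} gives
$\norm{(gvR)^2}\le G^2\norm v\norm{RvR}\le1/2$ for large $n$. Hence
$I+gvR$ is invertible and the circle lies in the resolvent set of $h+gv$.
The corresponding Riesz projection is holomorphic in $g$ and has rank one
at $g=0$, hence for all $g$. For real $g$ the eigenvalue
$\lambda_n(h+gv)$ is continuous and cannot cross the circle.
\end{proof}

We write $E_n+\delta_n(gv)$ for this eigenvalue also when $g$ is complex.
The next result deals with high frequencies.

\begin{prop}\label{high:prop}
Fix $c>0$. Suppose $\mu'$ and $\mu'+\mu''$ belong to $\cM$, and $\mu''$ is
supported in $\{\abs\va\ge cn^{1/6}\}$. Then
\[
\delta_n(v'+v'')-\delta_n(v')\,=\,\int\ell_n(\abs\va)\,d\mu''(\va)
+o(n^{-1/3})\norm{\mu''}_0\,=\,O(n^{-1/3})\norm{\mu''}_0.
\]
\end{prop}

\begin{proof}
For $g\in[0,1]$ put $v_g=v'+gv''$. Let $\psi=\psi_g$ be the normalised
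eigenvector of $h+v_g$ for the eigenvalue $E_n+\delta_n(v_g)$, chosen with
$\ipd\psi{\phi_n}\ge0$. First order perturbation theory gives
\[
\delta_n(v'+v'')-\delta_n(v')\,=\,\int_0^1\ipd{v''\psi_g}{\psi_g}\,dg.
\]
From $(h-E_n)\psi=(\delta_n(v_g)-v_g)\psi$ we get $\norm\psi_{(n)}\le C$.
Moreover, the component of $\psi$ orthogonal to $\phi_n$ has norm at most
\[
2\norm{Q_n(h-E_n)\psi}\,\le\,2\abs{\delta_n(v_g)}
+2\norm{Q_nv_gQ_n}\norm\psi_{(n)}\,=\,o(1).
\]
Thus $\norm{\psi-\phi_n}=o(1)$. For every $L\in\N$ we have
\[
\norm{\psi-\phi_n}_{\ell^1}\,\le\,(2L+1)^{1/2}\norm{\psi-\phi_n}+CL^{-1/2},
\]
so $\norm{\psi-\phi_n}_{\ell^1}=o(1)$ as well. Now \eqref{vec:eq} shows
that $\ipd{U_\va\psi}\psi=\ell_n(\abs\va)+o(n^{-1/3})$ uniformly for
$\abs\va\ge cn^{1/6}$, while $\ell_n(\abs\va)=O(n^{-1/3})$ by Proposition
\ref{key:prop}.
\end{proof}

Once the high frequencies are removed, the eigenvalue shifts vary slowly.

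\begin{prop}\label{slow:prop}
Suppose $\mu\in\cM$ is supported in $\{\abs\va\le n^{1/6}\}$. Then for each
$N\in\N$ we have $\abs{\Delta^N\delta_k(v)}\le C_Nn^{-N/6}$ for all
$k\ge n/2$.
\end{prop}

\begin{proof}
Let $P_k$ be the projection onto $\phi_k$, and put $S^{(0)}=-P_k$ and
$S^{(m)}=\sum_{k'\ne k}(k'-k)^{-m}P_{k'}$ for $m\ge1$. The Taylor series
$\delta_k(gv)=\sum_{j\ge1}e_j(k)g^j$ has coefficients
\[
e_j(k)\,=\,\frac{(-1)^j}j\sum_{\substack{m_1+\dots+m_j=j-1\\m_1,\dots,m_j\ge0}}
\Tr\bigl(vS^{(m_1)}\cdots vS^{(m_j)}\bigr);
\]
see \cite[II-\S2.2 and VII-\S1.3]{K}. There are at most $4^j$ terms. In
each of them some $m_l$ vanishes, so after a cyclic permutation the trace
takes the form
\[
-\ipd{vS^{(m_1)}v\cdots S^{(m_{j-1})}v\phi_k}{\phi_k}.
\]
Now
\[
S^{(m)}=\frac1{2\pi}\int_0^{2\pi}\kappa_m(t)e^{it(h-E_k)}\,dt,\qquad
\kappa_0=-1,\quad\kappa_m(t)=\sum_{l\ne0}l^{-m}e^{-ilt}\ \ (m\ge1).
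\]
The functions $\kappa_m$ do not depend on $k$, and
$(2\pi)^{-1}\int\abs{\kappa_m}\le2$ by Parseval's identity. Move all the
factors $e^{it(h-E_k)}$ to the right, where they act trivially on
$\phi_k$. Using \eqref{weyl:eq} we obtain
\[
e_j(k)\,=\,\int\ell_k(\abs\vc)\,d\sigma_j(\vc),
\]
where the measure $\sigma_j$ is independent of $k$, is supported in
$\{\abs\vc\le jn^{1/6}\}$ and has total variation at most
$(8\norm\mu_0)^j$. By Lemma \ref{diff:lem},
\[
\abs{\Delta^Ne_j(k)}\,\le\,(8\norm\mu_0)^jj^Nn^{-N/3}\qquad(k\ge n/2).
\]
Choose $g_0\in(0,1)$ with $8g_0\norm\mu_0\le1/2$ on $\cM$. Then
$\abs{\Delta^N\delta_k(gv)}\le C_Nn^{-N/3}$ for $\abs g=g_0$. By Lemma
\ref{loc:lem} the same function of $g$ is holomorphic and bounded by $2^N$
for $\abs g<2/g_0$. Hadamard's three circles theorem, with radii $g_0$,
$1$ and $1/g_0$, completes the proof.
\end{proof}

\section{Trace Estimates}\label{tr:sec}

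Fix a real even function $\chi\in C_0^\infty(-1,1)$ equal to $1$ on
$[-\frac12,\frac12]$. Put
\[
f(s)=\frac1{2\pi}\int\chi(t)e^{its}\,dt,\qquad F(s)=\int_{-\infty}^sf,
\]
and, with $\delta_k=\delta_k(v)$, define the smoothed spectral shift
\[
\Phi(E)\,=\,\sum_{k\ge0}\bigl(F(E-E_k)-F(E-E_k-\delta_k)\bigr).
\]
The sum converges since $f$ is a Schwartz function and
$\abs{\delta_k}\le\norm v$. For any polynomial $P$ and $l\ge0$, Poisson
summation gives
\begin{equation}\label{poisson:eq}
\sum_{m\in\Z}f^{(l)}(s-m)P(m)\,=\,(f^{(l)}*P)(s)\,=\,P^{(l)}(s).
\end{equation}

\begin{prop}\label{fix:prop}
Suppose $\mu\in\cM$ is supported in $\{\abs\va\le n^{1/6}\}$. Then
$\delta_n=\Phi(E_n+\delta_n)+O(n^{-N/6})$ for every $N\in\N$.
\end{prop}

\begin{proof}
Put $\delta_k=0$ for $k<0$, and $\eta_m=\delta_{n+m}-\delta_n$ for
$m\in\Z$. Then
\begin{equation}\label{split:eq}
\Phi(E_n+\delta_n)=\sum_{m\in\Z}\bigl(F(\delta_n-m)-F(-m)\bigr)
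+\sum_{m\in\Z}\bigl(F(-m)-F(-m-\eta_m)\bigr).
\end{equation}
By \eqref{poisson:eq} the first sum equals
$\int_0^{\delta_n}\sum_mf(s-m)\,ds=\delta_n$.

Let $\epsilon=n^{-1/6}$ and
$P(m)=\sum_{l=1}^{N-1}\binom ml\Delta^l\delta_n$. This polynomial has
bounded coefficients, and $P(0)=0$. We claim that
\begin{equation}\label{newton:eq}
\abs{\eta_m}\le C\epsilon\langle m\rangle,\qquad
\abs{\eta_m-P(m)}\le C\epsilon^N\langle m\rangle^{2N}\qquad(m\in\Z).
\end{equation}
Indeed $\eta_m-P(m)$ vanishes for $m=0,\dots,N-1$ and its $N$-th
difference is $\Delta^N\delta_{n+m}$. For $m\ge-n/2$ the bounds therefore
follow from Proposition \ref{slow:prop} by summation. For $m<-n/2$ they
hold because $\eta_m$ is bounded and $\epsilon\langle m\rangle\ge c$.

Taylor's formula, \eqref{newton:eq} and the rapid decay of the derivatives
of $f$ show that the second sum in \eqref{split:eq} equals
\[
\sum_{l=1}^{N-1}\frac{(-1)^{l-1}}{l!}\sum_{m\in\Z}f^{(l-1)}(-m)P(m)^l
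+O(\epsilon^N).
\]
By \eqref{poisson:eq} the inner sum is $(P^l)^{(l-1)}(0)$, which vanishes
since $P(0)=0$.
\end{proof}

\subsection*{Expansion of the trace}

For $\Re\tau>0$, \eqref{diag:eq} and the generating function of the
Laguerre polynomials give
\begin{equation}\label{mehler:eq}
\Tr(e^{-\tau h}U_\vc)\,=\,\sum_{k\ge0}e^{-\tau E_k}\ell_k(\abs\vc)
\,=\,\frac{\exp\bigl(-\frac14\abs\vc^2\coth(\tau/2)\bigr)}{2\sinh(\tau/2)}.
\end{equation}
For $j\in\N$ let $\Sigma_j=\{1\ge s_1\ge\dots\ge s_j=0\}$, with the measure
$ds=ds_1\cdots ds_{j-1}$ of total mass $1/(j-1)!$. Given $s\in\Sigma_j$ and
$\va_1,\dots,\va_j\in\R^2$ we set
\[
\vc=\sum_l\va_l,\qquad M=\max\Bigl\{1,\sum_l\abs{\va_l}\Bigr\},\qquad
\theta_{lm}=\tfrac12-s_l+s_m,
\]
and define
\begin{align*}
\Psi(\tau)&=\frac{\abs\vc^2}{2\tau}-\frac{\coth(\tau/2)}4\sum_l\abs{\va_l}^2\\
&\qquad-\sum_{l<m}\frac{\va_l\cdot\va_m\cosh(\theta_{lm}\tau)
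+i\,\va_l\wedge\va_m\sinh(\theta_{lm}\tau)}{2\sinh(\tau/2)},\\
A(\tau)&=\frac{\tau/2}{\sinh(\tau/2)}\,e^{\Psi(\tau)}=\sum_{\nu\ge0}A_\nu\tau^\nu,
\qquad T(\tau)=\tau^{-1}e^{-\abs\vc^2/(2\tau)}A(\tau).
\end{align*}
The poles of $\Psi$ at $0$ cancel, so $\Psi$ is holomorphic for
$\abs\tau<2\pi$. It is purely imaginary on the imaginary axis, and
$\abs\Psi\le CM^2$ for $\abs\tau\le2$, with $C$ absolute. Hence
\begin{equation}\label{Aest:eq}
\abs{\Re\Psi(\tau)}\le CM^2\abs{\Re\tau}\quad(\abs\tau\le\tfrac32),
\qquad\abs{A_\nu}\le CM^{2\nu};
\end{equation}
the second bound is Cauchy's estimate on the circle $\abs\tau=M^{-2}$.

\begin{lem}\label{T:lem}
For $0<\abs t\le1$ and $\epsilon>0$ let
\[
T_\epsilon(t)=\Tr\bigl(e^{-(\epsilon+it)h}U_{\va_1}(ts_1)\cdots U_{\va_j}(ts_j)\bigr).
\]
Then $\abs{tT_\epsilon(t)}\le C$ with $C$ absolute, and
$T_\epsilon(t)\to T(it)$ as $\epsilon\to0$. If $j=1$ then
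$T_\epsilon(t)=T(\epsilon+it)$.
\end{lem}

\begin{proof}
Put $\va_l'=O_{ts_l}\va_l$. By \eqref{weyl:eq} the product of the unitary
factors is $\exp(-\frac i2\sum_{l<m}\va_l'\wedge\va_m')U_{\va_1'+\dots+\va_j'}$.
The bound and the case $j=1$ follow at once from \eqref{mehler:eq}. For
$l<m$ and $u=t(s_l-s_m)$ we have
\begin{align*}
\va_l'\cdot\va_m'&=\va_l\cdot\va_m\cos u+\va_l\wedge\va_m\sin u,\\
\va_l'\wedge\va_m'&=\va_l\wedge\va_m\cos u-\va_l\cdot\va_m\sin u.
\end{align*}
In the limit $\epsilon\to0$ this pair contributes
\[
\frac i2\Bigl(\va_l'\cdot\va_m'\cot\frac t2-\va_l'\wedge\va_m'\Bigr)
=\frac{i\bigl(\va_l\cdot\va_m\cos(\theta_{lm}t)
-\va_l\wedge\va_m\sin(\theta_{lm}t)\bigr)}{2\sin(t/2)}
\]
to the exponent, which is the corresponding term of $\Psi(it)$. The terms
involving $\abs{\va_l}^2$ clearly agree.
\end{proof}

The generating function of the Bessel functions \cite[9.1.41]{AS} gives
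\[
\Res_{\tau=0}\,\tau^{k-1}e^{\tau E-\rho^2/(2\tau)}=\cJ_k(\rho,E),
\]
and consequently
\begin{equation}\label{res:eq}
\Res_{\tau=0}\,\tau^{j-1}e^{\tau E}T(\tau)
\,=\,\sum_{k\ge j-1}A_{k+1-j}\,\cJ_k(\abs\vc,E).
\end{equation}

\begin{prop}\label{trace:prop}
Let $N\in\N$. If $\mu\in\cM$ is supported in $\{\abs\va\le n^{1/6}\}$ and
$\abs{E-E_n}\le1$ then
\[
\Phi(E)=\sum_{j=1}^{2N+2}\frac{(-1)^{j-1}}j\int_{\Sigma_j}\!\int
\sum_{k\ge j-1}A_{k+1-j}\,\cJ_k(\abs\vc,E)\,d\mu^{\otimes j}\,ds
+O(n^{-2N/3}).
\]
\end{prop}

\begin{proof}
Differentiating the eigenvalues of $h+gv$ along analytic branches gives
\[
\Phi(E)=\int_0^1\Tr\bigl(f(E-h-gv)v\bigr)\,dg
=\lim_{\epsilon\to0}\int_0^1\Tr\bigl(e^{-\epsilon h}f(E-h-gv)v\bigr)\,dg,
\]
since the trace norm of $f(E-h-gv)$ is bounded uniformly in $g$. Insert
the Fourier integral for $f$ and the Dyson series
\[
e^{-it(h+gv)}v=\sum_{j\ge1}(-itg)^{j-1}\int_{\Sigma_j}\!\int
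e^{-ith}U_{\va_1}(ts_1)\cdots U_{\va_j}(ts_j)\,d\mu^{\otimes j}\,ds.
\]
We obtain
\begin{equation}\label{dyson:eq}
\Phi(E)=\sum_{j\ge1}\frac{(-1)^{j-1}}j\int_{\Sigma_j}\!\int I_j\,
d\mu^{\otimes j}\,ds,
\end{equation}
where
\[
I_j=\lim_{\epsilon\to0}\frac1{2\pi}\int\chi(t)e^{itE}(it)^{j-1}T_\epsilon(t)\,dt.
\]
For the terms $j\ge2$ the passage to the limit is justified by Lemma
\ref{T:lem} and dominated convergence. For $j=1$ the limit is uniform in
$\va_1$, by the deformation of the path made below. Note that
$M\le jn^{1/6}$.

First suppose $j\ge2N+3$. Then
\[
I_j=\frac1{2\pi}\int e^{itE}B(t)\,dt,\qquad
B(t)=\chi(t)(it)^{j-2}e^{i\abs\vc^2/(2t)}A(it).
\]
Each differentiation lowers the power of $t$ by at most $2$, so $B\in C^N$
and $\abs{B^{(N)}}\le C_N(j+M^2)^N$. Integration by parts gives
$\abs{I_j}\le C_Nj^{2N}n^{-2N/3}$. As $\sum_jj^{2N}\norm\mu_0^j/j!$
converges, these terms contribute $O(n^{-2N/3})$ to \eqref{dyson:eq}.

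Now suppose $j\le2N+2$. Fix $\kappa\in C_0^\infty(-\frac12,\frac12)$ with
$0\le\kappa\le\frac12$ and $\kappa(0)>0$. Consider the paths
$\gamma_\pm(t)=it\pm\kappa(t)$, $\abs t\le1$, which stay a fixed distance
from $0$. Put
\[
I_j^\pm=\frac1{2\pi i}\int_{\gamma_\pm}\chi(\Im\tau)\,
\tau^{j-1}e^{\tau E}T(\tau)\,d\tau.
\]
Cauchy's theorem gives $I_j=I_j^+$. For $j\ge2$ this is because
$\tau^{j-1}T(\tau)$ is bounded near $0$ in the half plane $\Re\tau\ge0$.
For $j=1$ we deform the path in the integral of
$e^{\tau E}T(\tau+\epsilon)$ before letting $\epsilon\to0$. The difference
$I_j^+-I_j^-$ is the residue \eqref{res:eq}, so it remains to estimate
$I_j^-$.

By \eqref{Aest:eq}, the first $N$ derivatives of $T(\gamma_-(t))$ are
bounded by $C_NM^{2N}e^{CM^2\kappa(t)}$. On the other hand
$\abs{e^{E\gamma_-(t)}}=e^{-E\kappa(t)}$, and $E\ge CM^2$ for large $n$.
Since $\abs{\gamma_-'}\ge1$ we can integrate by parts $N$ times against
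$e^{E\gamma_-(t)}$, to get $\abs{I_j^-}\le C_N(M^2/E)^N\le C_Nn^{-2N/3}$.
\end{proof}

\section{Proof of Theorem \ref{rule:thm}}\label{rule:sec}

For $0\le k\le K$ define $\beta_k$ by
\begin{equation}\label{beta:eq}
\int\varphi\,d\beta_k\,=\,\sum_{j=1}^{k+1}\frac{(-1)^{j-1}}j
\int_{\Sigma_j}\!\int A_{k+1-j}\,\varphi(\va_1+\dots+\va_j)\,
d\mu^{\otimes j}\,ds.
\end{equation}
We have $2k\le p$, so \eqref{Aest:eq} gives
\begin{equation}\label{betamom:eq}
\norm{\beta_k}_{p-2k}\,\le\,C\sum_{j=1}^{k+1}\norm\mu_p^j.
\end{equation}
The measure preserving substitution $\va_l\mapsto-\va_{j+1-l}$,
$s_l\mapsto s_1-s_{j+1-l}$ conjugates each $A_\nu$. Hence
$\beta_k(-B)=\overline{\beta_k(B)}$, and real radial functions have real
integrals against $\beta_k$. For $j=1$ we have $A_0=1$ and
$A_1=-\abs{\va_1}^2/24$. For $j=2$ we have
$A_0=\exp(-i(\frac12-s_1)\va_1\wedge\va_2)$. This gives $\beta_0=\mu$ and
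\eqref{beta1:eq}.

Lemma 2.5 of \cite{E} states that $\abs{J_k(z)}\le4z^{-1/2}$ for $z\ge2k$.
Since $\abs{J_k}\le1$, it follows that $\abs{J_k(z)}\le4(1+k)z^{-1/2}$ for
all $z>0$. For $0\le\nu\le k$ and $r=\sqrt{2E}$ we thus get
\begin{equation}\label{term:eq}
\abs{A_\nu\,\cJ_k(\abs\vc,E)}\,\le\,C(1+k)\frac{M^{3k-1/2}}{r^{k+1/2}}
\,=\,C(1+k)\frac{M^p}{r^q}\Bigl(\frac{M^3}r\Bigr)^{k+1/2-q}.
\end{equation}
This holds for $k\ge1$, and also for $k=0$ if $j=1$ and $\abs\vc\ge1$. In
particular the function
\[
\Xi(E)\,=\,\sum_{k=0}^K\int\cJ_k(\abs\vc,E)\,d\beta_k(\vc)
\]
is well defined. We must show $\delta_n=\Xi(E_n+\delta_n)+o(n^{-q/2})$.

Fix $N>3q$ and put $j_0=2N+2$, so $j_0>K+1$. Let $\mu'$ be the restriction
of $\mu$ to $\{\abs\va\le n^{1/6}/(2j_0)\}$. Write
$\delta_n'=\delta_n(v')$, and let $\Xi_n$ be the function $\Xi$ formed from
$\mu'$. As $\norm{\mu-\mu'}_0=o(n^{-p/6})$, Proposition \ref{high:prop}
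gives
\begin{equation}\label{step1:eq}
\delta_n-\delta_n'\,=\,o(n^{-1/3-p/6})\,=\,o(n^{-q/2}).
\end{equation}

Apply Propositions \ref{fix:prop} and \ref{trace:prop} to $\mu'$, with
$E=E_n+\delta_n'$. The terms with $k\le K$ add up to $\Xi_n(E)$. On the
support of $(\mu')^{\otimes j}$, $j\le j_0$, we have $M^3/r\le1/8$. By
\eqref{term:eq} the terms with $k>K$ are therefore bounded in total by
\[
Cr^{-q}\sum_{j=1}^{j_0}\int M^p\min\{1,M^3/r\}^{K+3/2-q}\,d\abs\mu^{\otimes j}.
\]
Since $K+3/2-q>0$, this is $o(r^{-q})$ by dominated convergence. Thus
\begin{equation}\label{step2:eq}
\delta_n'\,=\,\Xi_n(E_n+\delta_n')+o(n^{-q/2}).
\end{equation}

Next, $\partial_E\cJ_k=\cJ_{k+1}$, and on the same supports
$\abs{A_\nu\cJ_{k+1}}\le CM^{2k}(M/r)^{k+1}\le C$. Hence $\Xi_n$ has a
uniformly bounded derivative for $\abs{E-E_n}\le1$. By \eqref{step1:eq} we
can replace $\delta_n'$ with $\delta_n$ on both sides of \eqref{step2:eq}.

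Finally, $\Xi-\Xi_n$ consists of integrals over regions where some
$\abs{\va_l}$ exceeds $n^{1/6}/(2j_0)$. There $M^3/r\ge c$, so for $k\le K$
the right hand side of \eqref{term:eq} is at most $CM^pr^{-q}$. Dominated
convergence gives $\Xi(E)-\Xi_n(E)=o(n^{-q/2})$ uniformly for
$\abs{E-E_n}\le1$, and the theorem follows.\qed

\section{Proof of Theorem \ref{main:thm}}\label{main:sec}

For $s\ge0$ let $\cA^s$ be the algebra of functions
$w(y)=\int e^{ity}\,d\sigma(t)$ with
$\int\langle t\rangle^s\,d\abs\sigma(t)<\infty$. If $w\in\cA^s$ then
$w^{(\nu)}\in\cA^{s-\nu}$ for $\nu\le s$. By dominated convergence,
\begin{equation}\label{taylor:eq}
w(y+\eta)\,=\,\sum_{0\le\nu\le s}w^{(\nu)}(y)\frac{\eta^\nu}{\nu!}
+o(\abs\eta^s)
\end{equation}
as $\eta\to0$, uniformly in $y$. From now on $y=\sqrt{2n}$.

\begin{prop}\label{power:prop}
Let $\mu$ be a frequency measure with $\norm\mu_p<\infty$, and suppose
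\begin{equation}\label{small:eq}
\int_{0<\abs\vc<1}\abs\vc^{2k-q}\,d\abs{\beta_k}(\vc)\,<\,\infty
\qquad(0\le k\le K).
\end{equation}
Then there are real functions $w_l\in\cA^{q-l/2}$ such that
\[
\delta_n(v)\,=\,\sum_{1\le l\le2q}w_l(y)\,y^{-l/2}+o(y^{-q}).
\]
If $\mu$ is purely atomic then the $w_l$ are quasi-periodic.
\end{prop}

\begin{proof}
For $k\le K$, Hankel's expansion \cite[9.2.5]{AS} can be written as
\[
J_k(z)\,=\sum_{0\le m\le q-k-1/2}\Re(\gamma_{km}e^{iz})\,z^{-m-1/2}
+z^{k-q}\varrho_k(z),
\]
with constants $\gamma_{km}$ and a function $\varrho_k$ which is bounded on
$(0,\infty)$ and tends to $0$ at infinity. The contribution of $\varrho_k$
to $\Xi$ is
\[
(-1)^kr^{-q}\int_{\vc\ne\vz}\abs\vc^{2k-q}\varrho_k(r\abs\vc)\,d\beta_k(\vc);
\]
the point $\vc=\vz$ plays no part since $\beta_0(\{\vz\})=0$ and
$\cJ_k(0,E)=0$ for $k\ge1$. As $2k-q\le q-1\le p-2k$, this is $o(r^{-q})$
by \eqref{betamom:eq}, \eqref{small:eq} and dominated convergence. The
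term with index $m$ contributes $r^{-l/2}$, where $l=2(k+m)+1$, multiplied
by
\[
(-1)^k\int_{\vc\ne\vz}\abs\vc^{k-m-1/2}\Re(\gamma_{km}e^{ir\abs\vc})\,
d\beta_k(\vc).
\]
The same bounds show that this function of $r$ lies in $\cA^{q-l/2}$.
Hence Theorem \ref{rule:thm} gives
\begin{equation}\label{impl:eq}
\delta_n=\tilde\Xi(E_n+\delta_n)+o(y^{-q}),\qquad
\tilde\Xi(r^2/2):=\sum_{l\text{ odd},\ l\le2q}u_l(r)\,r^{-l/2},
\end{equation}
with real $u_l\in\cA^{q-l/2}$.

To solve \eqref{impl:eq}, let $\cE$ be the set of real sequences of the
form $\sum_{0\le l\le2q}w_l(y)y^{-l/2}+o(y^{-q})$ with
$w_l\in\cA^{q-l/2}$. This is an algebra which contains $y^{-1/2}$. If
$z\in\cE$ then the binomial series shows that
\[
r:=(y^2+1+2z_n)^{1/2}=y+\zeta_n/y\quad\text{with $\zeta\in\cE$,}
\]
and that $(r/y)^{-l/2}$ belongs to $\cE$. Applying \eqref{taylor:eq} to
each $u_l$ we see that the sequence $\tilde\Xi(E_n+z_n)$ belongs to $\cE$.
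Furthermore, for bounded real sequences $z$ and $z'$,
\[
\abs{\tilde\Xi(E_n+z_n)-\tilde\Xi(E_n+z_n')}
\,\le\,Cy^{-1}\abs{z_n-z_n'}+o(y^{-q}).
\]
Here we use the boundedness of $u_l'$ when $q-l/2\ge1$, and
\eqref{taylor:eq} otherwise. Define $z^{(0)}=0$ and
$z_n^{(\nu+1)}=\tilde\Xi(E_n+z_n^{(\nu)})$. By induction
$z^{(\nu)}\in\cE$ and $\delta_n-z_n^{(\nu)}=O(y^{-\nu})+o(y^{-q})$. Taking
$\nu>q$ gives the expansion, which has no term with $l=0$.

Each $w_l$ obtained in this way is a polynomial, with no constant term, in
the derivatives $u_{l'}^{(\nu)}$ with $l'+2\nu\le l$. If $\mu$ is purely
atomic then so are the $\beta_k$, and all these functions are
quasi-periodic.
\end{proof}

Now let $\mu$ come from \eqref{V:eq}. Since $\beta_0=\mu$ vanishes near
$\vz$, \eqref{small:eq} holds for $k=0$. If $p\le4$ then $q\le2$, so
\eqref{small:eq} is trivial for $k\ge1$. If $\Lambda'$ is separated then
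each $\beta_k$ vanishes on a punctured neighbourhood of $\vz$. In either
case Proposition \ref{power:prop} gives \eqref{main:eq}, with
\[
W_l(\lambda)\,=\,2\alpha\,2^{-l/4}\,w_l(\sqrt2\,\lambda).
\]

The coefficients of such an expansion are unique. Indeed, a quasi-periodic
function $W$ is uniformly continuous, so $W(\sqrt n)\to0$ implies
$W(\lambda)\to0$ as $\lambda\to+\infty$, and hence $W=0$. In particular
the $W_l$ do not depend on $p$.

It remains to compute the first terms. With $z'=z-\pi/4$ we have
\[
\sqrt{\frac{\pi z}2}\,J_0(z)=\cos z'+\frac{\sin z'}{8z}+O(z^{-2}),\qquad
\sqrt{\frac{\pi z}2}\,J_1(z)=\sin z'+O(z^{-1}).
\]
Therefore
\begin{align*}
u_1(r)&=\sqrt{\tfrac2\pi}\int\abs\va^{-1/2}\cos\bigl(r\abs\va-\tfrac\pi4\bigr)\,d\mu,\\
u_3(r)&=\sqrt{\tfrac2\pi}\int\tfrac18\abs\va^{-3/2}\sin\bigl(r\abs\va-\tfrac\pi4\bigr)\,d\mu
-\sqrt{\tfrac2\pi}\int\abs\vc^{1/2}\sin\bigl(r\abs\vc-\tfrac\pi4\bigr)\,d\beta_1.
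\end{align*}
Substituting $r=y+(\frac12+\delta_n)y^{-1}+O(y^{-3})$ in \eqref{impl:eq}
gives
\begin{equation}\label{w:eq}
w_1=u_1,\qquad w_2=0,\qquad w_3=u_3+\tfrac12u_1',\qquad w_4=u_1u_1'.
\end{equation}
Together with \eqref{beta1:eq} these are the formulae in Theorem
\ref{main:thm}; note that the dilation preserves $\va\wedge\vb$ and turns
$\aba\va$ into $\abs\va$.\qed

\begin{rems}
For the Diophantine potentials mentioned in the introduction, $\beta_k$
has a mass at each point $(m\cdot\omega,0)$, $m\in\Z^d$, and these masses
decay faster than any power of $\abs m$. As
$\abs{m\cdot\omega}\ge c\abs m^{-C}$ for $m\ne0$, \eqref{small:eq} holds
for all $p$.
\end{rems}

\begin{proof}[Proof of Corollary \ref{inv:cor}]
By uniqueness, $V_\vz$, $W_1$ and $W_3$ are the same for both potentials.
From $V_\vz$ and $W_1$ we recover the sums $V_\va+V_{-\va}$, hence the even
part $V_e$ of $V$ and the first sum in \eqref{W3:eq}. In the second sum
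$\va\wedge\vb=0$, so this sum determines the even part of $(V-V_\vz)^2$ up
to an additive constant. That even part is $(V_e-V_\vz)^2+V_o^2$, where
$V_o$ is the odd part of $V$, and the constant is fixed by $V_o(0)=0$. Thus
$V_o^2=\tilde V_o^2$. For analytic functions this forces
$\tilde V_o=\pm V_o$.
\end{proof}

\section{Proof of Theorem \ref{sharp:thm}}\label{sharp:sec}

It suffices to work with $h+v$, since the dilation preserves the classes
of potentials concerned. Write
\[
\cR_n(v)\,=\,\delta_n(v)-\sum_{1\le l\le2q}w_l(y)\,y^{-l/2}.
\]

\subsection*{Periodic potentials}

Let $X_p$ be the Banach space of real functions
$v=\sum_{m\ge1}v_m\cos(mx)$ with norm
$\norm v_p=\sum m^p\abs{v_m}=\norm\mu_p$. Its unit ball is a uniform
family.

Apply the proof of Proposition \ref{power:prop} with $p$ replaced by
$p_l=3l/2-2$, where $3\le l\le2q$. By \eqref{betamom:eq} it shows that
$v\mapsto w_l$ is a continuous polynomial map, with no constant term, from
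$X_{p_l}$ to the bounded functions. Its non-linear part $w_l^*$ therefore
satisfies
\begin{equation}\label{nonlin:eq}
\sup\abs{w_l^*(v+v'')-w_l^*(v)}\,\le\,
C\bigl(\norm v_{p_l}+\norm{v''}_{p_l}\bigr)\norm{v''}_{p_l}
\end{equation}
for $v$ and $v''$ in the unit ball. Recall that $w_1$ is linear and
$w_2=0$. Let $L_n(m)$ denote the linear part of $\sum_lw_l(y)y^{-l/2}$,
evaluated at $v=\cos(mx)$.

\begin{lem}\label{lin:lem}
For each large $m\in\N$ there is an $n=n(m)$ with $4m^3\le y\le4m^3+1$ and
$\ell_n(m)-L_n(m)\ge c\,(my)^{-1/2}$.
\end{lem}

\begin{proof}
Take $j=1$ and $\abs{\va_1}=m$. By \eqref{mehler:eq},
\[
\ell_n(m)=\frac1{2\pi i}\int_{1-i\pi}^{1+i\pi}e^{\tau E_n}T(\tau)\,d\tau.
\]
The integrand is $2\pi i$-periodic and decays as $\Re\tau\to-\infty$.
Moving the path to the left and using \eqref{res:eq} we get
\[
\ell_n(m)=\sum_{k\ge0}A_k\,\cJ_k(m,E_n).
\]
(A Bessel series of this kind is also the starting point of \cite{E}.)
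Here $\Psi(\tau)=-m^2(\tau/24+O(\tau^3))$, so $A_k$ is a polynomial in
$m^2$ with leading term $(-m^2/24)^k/k!$. Let $m\to\infty$ with
$4m^3\le y\le4m^3+1$, and put $Z=e^{i(my-\pi/4)}$. Then $m^3/(24y)\to1/96$
and, for each fixed $k$,
\begin{equation}\label{lead:eq}
\sqrt{\frac{\pi my}2}\,A_k\,\cJ_k(m,E_n)
\,=\,\Re\Bigl(Z\,\frac{(-i/96)^k}{k!}\Bigr)+o(1).
\end{equation}
By \eqref{term:eq} the left hand side is at most $C(1+k)4^{-k}$ in modulus,
so we may sum over $k$.

On the other hand, $L_n(m)$ is obtained by expanding the terms with
$k\le K$ in powers of $y$ and discarding the powers below $y^{-q}$. The
leading part of each term is retained. Every further factor $y^{-1}$,
whether from Hankel's expansion or from $r=(y^2+1)^{1/2}$, comes with at
most one power of $m$, so these corrections are $o((my)^{-1/2})$. Hence
\[
\sqrt{\frac{\pi my}2}\,\bigl(\ell_n(m)-L_n(m)\bigr)=\Re(Zz_K)+o(1),\qquad
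z_K=\sum_{k>K}\frac{(-i/96)^k}{k!}\ne0.
\]
As $n$ varies, $my$ crosses an interval of length about $m$ in steps of
size $O(m^{-2})$. We can thus choose $n$ with $\Re(Zz_K)\ge\abs{z_K}/2$.
\end{proof}

Let $\norm v_p\le\epsilon_0$ and $v''=\epsilon m^{-p}\cos(mx)$ with
$0<\epsilon\le\epsilon_0\le1/2$, and take $n=n(m)$. The quantities
$m^{-p}(my)^{-1/2}$, $m^{-p}n^{-1/3}$ and $m^{p_l-p}y^{-l/2}$ are all
comparable to $y^{-q}$. Proposition \ref{high:prop}, Lemma \ref{lin:lem}
and \eqref{nonlin:eq} therefore give
\[
\cR_n(v+v'')-\cR_n(v)\,\ge\,\bigl(c-C\epsilon_0-o(1)\bigr)\,\epsilon y^{-q}
\]
as $m\to\infty$. Fix $\epsilon_0$ with $C\epsilon_0\le c/2$. Since
$\cR_n(v)=o(y^{-q})$, there is a $c_1>0$, independent of $v$ and
$\epsilon$, such that
\begin{equation}\label{hump:eq}
\cR_{n(m)}(v+v'')\,\ge\,c_1\epsilon y^{-q}
\end{equation}
for all sufficiently large $m$ (depending on $v$ and $\epsilon$).

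We now construct $v=\sum_{\nu\ge1}\epsilon_\nu m_\nu^{-p}\cos(m_\nu x)$
inductively, starting from $\epsilon_1=\epsilon_0/2$. Given
$\epsilon_\nu$, choose $m_\nu$ larger than its predecessors and so large
that \eqref{hump:eq} holds for the $\nu$-th partial sum, and that
$n_\nu=n(m_\nu)$ satisfies $\omega_{n_\nu}\le\epsilon_\nu/\nu$. As
$\cR_{n_\nu}$ is continuous on $X_p$, we can then choose
$\epsilon_{\nu+1}\le\epsilon_\nu/2$ so small that any further perturbation
of norm at most $2\epsilon_{\nu+1}$ reduces this lower bound by at most
one half. The resulting $v\in X_p$ satisfies
$\cR_{n_\nu}(v)\ge c\,\nu\,\omega_{n_\nu}n_\nu^{-q/2}$ for all $\nu$. This
proves (i).

\subsection*{Small sums of frequencies}

Consider the real analytic function
\[
v(x)\,=\,2\sum_{\nu\ge1}e^{-\nu}\bigl(\cos(3\nu x)+\cos((3\nu+\eta_\nu)x)\bigr),
\qquad0<\eta_\nu<\tfrac12.
\]
Its frequencies have no finite accumulation point, and
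$\norm\mu_p<\infty$ for all $p$. By \eqref{beta1:eq} the restriction of
$\beta_1$ to $\{0<\abs\vc<1\}$ consists of masses $-e^{-2\nu}$ at the
points $(\pm\eta_\nu,0)$.

Apply Theorem \ref{rule:thm} with $p=11/2$, and let
$r=\sqrt{2(E_n+\delta_n)}$. The term $k=2$ is $O(r^{-5/2})$. Hankel's
expansion can be used, with error $O(r^{-5/2})$, in the term $k=0$ and in
the part $\abs\vc\ge1$ of the term $k=1$. This gives
\[
\delta_n=u_1(r)r^{-1/2}+u_3(r)r^{-3/2}
+2r^{-2}\sum_\nu e^{-2\nu}G(r\eta_\nu)+O(r^{-5/2}),
\]
where
\[
G(z)=zJ_1(z)-\sqrt{2z/\pi}\,\sin(z-\pi/4),\qquad
\abs{G(z)}\le C\min\{z^{1/2},z^{-1/2}\}.
\]
All derivatives of $u_1$ and $u_3$ are bounded. The substitution leading
to \eqref{w:eq} thus shows that the remainder after $w_4(y)y^{-2}$ is
\begin{equation}\label{bad:eq}
2r^{-2}\sum_\nu e^{-2\nu}G(r\eta_\nu)+O(y^{-5/2}),\qquad r=y+O(y^{-1}).
\end{equation}

Since $G(z)\sim\sqrt{z/\pi}$ as $z\to0$, we can fix $z_0\in(0,\frac12)$
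with $G(z_0)\ne0$. Choose integers $n_\nu$ growing so fast that
$\omega_{n_\nu}\le e^{-5\nu}$ and that $y_\nu=\sqrt{2n_\nu}$ satisfies
$y_\nu\ge e^{10\nu}y_{\nu-1}$, where $y_0=1$. Put $\eta_\nu=z_0/y_\nu$. At
$n=n_\nu$ we then have $G(r\eta_\nu)\to G(z_0)$ as $\nu\to\infty$, while
$\abs{G(r\eta_{\nu'})}\le Ce^{-5\nu}$ for all $\nu'\ne\nu$, and
$y_\nu^{-1/2}\le e^{-5\nu}$. For large $\nu$ the modulus of \eqref{bad:eq}
is therefore at least
\[
c\,e^{-2\nu}n_\nu^{-1}\,\ge\,c\,e^{3\nu}\omega_{n_\nu}n_\nu^{-1}.
\]
This proves the first statement of (ii).

For the second take $\omega_n=1/\ln(n+2)$. Suppose the eigenvalues had a
complete expansion in powers of $n$ with quasi-periodic coefficients. By
uniqueness its terms down to the order $n^{-1}$ would be those of Theorem
\ref{main:thm}. The remainder after them would then be
$O(n^{-1-\epsilon})$ for some $\epsilon>0$, which contradicts the first
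statement.\qed

\end{document}
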